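\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The mixed Littlewood conjecture in characteristic two]
{Counterexamples to the mixed Littlewood conjecture in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\baselineskip=15pt

\subsection*{Abstract}
The mixed Littlewood conjecture of de Mathan and Teuli\'e has an analogue for
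formal Laurent series over a field $K$. This analogue is known to be false when
$K$ is infinite or has odd characteristic. We disprove it over the remaining
fields, the finite fields of characteristic two. More precisely, we give an explicit
series $\Theta$ over $\bF_2$ and explicit polynomials $D_n$, one of each degree $n$,
such that all partial quotients of all products $D_n\Theta$ have degree at most $6$.
It follows that the conjecture fails even with infinitely many pseudo-absolute values
at once. The proof is a descent along a tower of separable quadratic extensions.
Our pseudo-absolute values come from divisibility sequences with ratios of unbounded
degree, and the $t$-adic case remains open.

\subsection*{Keywords}
Diophantine approximation, mixed Littlewood conjecture, pseudo-absolute values,
formal Laurent series, characteristic two, bounded partial quotients, additive
polynomials, extension of scalars.

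\section*{Contre-exemples \`a la conjecture de Littlewood mixte
en~caract\'eristique deux}

\subsection*{R\'esum\'e}
La conjecture de Littlewood mixte de de Mathan et Teuli\'e admet un analogue pour
les s\'eries de Laurent formelles sur un corps $K$. On sait que cet analogue est faux
lorsque $K$ est infini ou de caract\'eristique impaire. Nous le r\'efutons sur les corps
restants, les corps finis de caract\'eristique deux. Plus pr\'ecis\'ement, nous donnons
une s\'erie explicite $\Theta$ sur $\bF_2$ et des polyn\^omes explicites $D_n$, un pour
chaque degr\'e $n$, tels que tous les quotients partiels de tous les produits
$D_n\Theta$ soient de degr\'e au plus $6$. Il s'ensuit que la conjecture est fausse
m\^eme avec une infinit\'e de pseudo-valeurs absolues \`a la fois. La preuve est une
descente le long d'une tour d'extensions quadratiques s\'eparables. Nos pseudo-valeurs
absolues proviennent de suites de divisibilit\'e dont les rapports sont de degr\'e non
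born\'e, et le cas $t$-adique reste ouvert.

\subsection*{Mots cl\'es}
Approximation diophantienne, conjecture de Littlewood mixte, pseudo-valeurs absolues,
s\'eries de Laurent formelles, caract\'eristique deux, quotients partiels born\'es,
polyn\^omes additifs, extension des scalaires.

\section{Introduction}
\label{sec:intro}

An integer multiple of a badly approximable number is again badly approximable, but
the quality of its approximations depends on the multiplier. Several problems of
Diophantine approximation ask whether this dependence can be avoided along an
infinite family of multipliers. Let $\cD=(e_k)_{k\ge 0}$ be a strictly increasing
sequence of integers with $e_0=1$, each term of which divides the next. For a positive
integer $n$, write $|n|_\cD$ for the inverse of the largest $e_k$ dividing $n$. The
\emph{mixed Littlewood conjecture}, which originates in work of de Mathan and Teuli\'e
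\cite{MT2004}, predicts that
\[
 \inf_{n\ge 1}\ n\,|n|_\cD\,\norm{n\xi}=0
\]
for every such $\cD$ and every real number $\xi$, where $\norm{\cdot}$ is the distance
to a nearest integer. When $\cD$ consists of the powers of a prime $p$, this is the
$p$-adic Littlewood conjecture, for which Einsiedler and Kleinbock \cite{EK2007} showed
that the exceptions form a set of Hausdorff dimension zero. Constraints on the continued
fraction of a possible exception can be found in \cite{BBEK2015}.

The same question makes sense for formal series. One replaces the integers by the
polynomials over a field $K$, and asks whether
\begin{equation}
\label{intro:eq:MLC}
 \inf_{N\in K[t]\setminus\{0\}} |N|\,|N|_\cD\,\norm{N\Theta}=0
\end{equation}
for every divisibility sequence $\cD$ in $K[t]$ and every $\Theta\in K((1/t))$ (see
section \ref{sec:results} for the notation). Most of the work on this question concerns
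the sequence of powers of $t$, or of another irreducible polynomial. De Mathan and
Teuli\'e \cite{MT2004} showed that \eqref{intro:eq:MLC} may fail when $K$ is infinite,
and Bugeaud and de Mathan \cite{BM2008} gave explicit examples over such fields.

The case of a finite field resisted much longer. Adiceam, Nesharim and Lunnon
\cite{ANL2021} proved, with the help of a computer, that the paper-folding series is
a counterexample in characteristic $3$. Garrett and Robertson \cite{GR} then treated
the characteristics $5$, $7$ and $11$, and Adiceam and Badziahin \cite{AB} all
characteristics congruent to $3$ modulo $4$. Recently, Lai and Sprang \cite{LS2026}
covered every odd characteristic by a short argument of descent, which Badziahin,
Pavlenkov and Zorin \cite{BPZ2026} extended to a continuum of series. All these results
are for $\cD=(t^k)_{k\ge 0}$. The last two rely on the presence of a non-square in $K$,
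and none of them applies in characteristic two (see also the account in \cite{Ho2026}).
To our knowledge, no counterexample to \eqref{intro:eq:MLC} was known over a finite
field of that characteristic, for any sequence $\cD$.

Our first aim is to give one. Define polynomials in $\bF_2[t]$ by $s_0=t$ and
$s_{j+1}=s_j^2+s_j$, and set
\begin{equation}
\label{intro:eq:Theta}
 \Theta=\sum_{j=0}^\infty s_j\prod_{i=1}^{j+1}\big(s_i^3+s_i^2+1\big)^{-1}
 \in\bF_2((1/t)).
\end{equation}
We will show that, for $\cD=(1,s_0,s_1,\dots)$, the infimum in \eqref{intro:eq:MLC} is
at least $2^{-6}$ over any field of characteristic two. Together with the results
quoted above, this means that there is no field over which the mixed Littlewood
conjecture for formal series holds.

Our second aim is to show that this does not depend on the sparseness of the
multipliers $s_j$. The polynomials $s_j+1$ are pairwise coprime, like the Fermat numbers,
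and each integer $n\ge 0$ is the degree of exactly one product $D_n$ of distinct
polynomials of this form. We will prove that the series $D_n\Theta$ are badly
approximable, uniformly in $n$. Thus we control one multiplier in each degree, as a
counterexample to the $t$-adic conjecture would do. As a consequence, the infimum in
\eqref{intro:eq:MLC} stays positive when $|N|_\cD$ is replaced by a product of infinitely
many pseudo-absolute values.

Our third aim is to find, among such multipliers, divisibility sequences of slow growth.
Over the field with $q=2^h$ elements, we obtain one whose degrees eventually grow by a
factor of at most $1+2/q$ at each step, again with the lower bound $2^{-6}$. We do not
obtain a sequence whose consecutive ratios have bounded degree. In particular, we do not
decide the case $\cD=(t^k)_{k\ge 0}$ in characteristic two. The obstacle is described at
the end of the paper.

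\section{Notation and main results}
\label{sec:results}

In what follows, $K$ denotes an arbitrary field, and $F$ a finite field of characteristic
two with $q$ elements.

\subsection{Laurent series}
\label{results:ssec:series}
For a non-zero $\Phi\in K((1/t))$, we denote by $\deg\Phi$ the largest exponent of $t$
which occurs in $\Phi$, and we put $|\Phi|=2^{\deg\Phi}$, with $|0|=0$. We define
\[
 \norm{\Phi}=\min_{P\in K[t]}|\Phi-P|
 \et
 c_K(\Phi)=\inf_{N\in K[t]\setminus\{0\}}|N|\,\norm{N\Phi}.
\]
For an integer $d\ge 1$, the inequality $c_K(\Phi)\ge 2^{-d}$ means that $\Phi\notin K(t)$
and that the partial quotients of $\Phi$, apart from its polynomial part, have degree at
most $d$ (see \cite[\S2]{ANL2021}).

For a non-constant $s\in K[t]$, the substitution $\Phi\mapsto\Phi(s)$ is a continuous
endomorphism of the field $K((1/t))$, and $|\Phi(s)|=|\Phi|^{\deg s}$.

\subsection{Pseudo-absolute values}
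\label{results:ssec:pseudo}
A \emph{divisibility sequence} in $K[t]$ is a sequence $\cD=(E_k)_{k\ge 0}$ of monic
polynomials of strictly increasing degrees, with $E_0=1$, such that $E_k$ divides $E_{k+1}$
for each $k$. Its \emph{pseudo-absolute value} is given by
\[
 |N|_\cD=\min\big\{|E_k|^{-1}\,;\, E_k \text{ divides } N\big\}
 \qquad (N\in K[t]\setminus\{0\}).
\]
For a non-zero polynomial $M$, we have $|ME_k|\,|ME_k|_\cD\le |M|$, with equality unless
$E_{k+1}$ divides $ME_k$. Hence, for any $\Theta\in K((1/t))$,
\begin{equation}
\label{results:eq:equiv}
 \inf_{N\in K[t]\setminus\{0\}} |N|\,|N|_\cD\,\norm{N\Theta}
 =\inf_{k\ge 0}c_K(E_k\Theta).
\end{equation}

For comparison, we record the case of the polynomial $t$ in \cite[Theorem 1.2]{LS2026},
without the explicit series and constant.

\begin{theorem}[Lai and Sprang, 2026]
\label{results:thm:LS}
If $K$ has odd characteristic, then there exists $\Lambda\in K((1/t))$ such that
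$\inf_{k\ge 0}c_K(t^k\Lambda)>0$.
\end{theorem}

\subsection{Towers and multipliers}
\label{results:ssec:towers}
Let $\ub=(b_j)_{j\ge 0}$ be a sequence of non-zero elements of $F$. We put
\[
 \pi_j=t^2+b_jt, \qquad s_0=t, \qquad s_{j+1}=\pi_j(s_j)=s_j\cdot(s_j+b_j)
 \qquad (j\ge 0).
\]
Each $s_j$ is a monic additive polynomial of degree $2^j$, and the fields
$F(s_0)\supset F(s_1)\supset\cdots$ form a tower of separable quadratic extensions.
For an integer $n\ge 0$ with binary expansion $n=\sum_j n_j2^j$, we define
\[
 D_n=\prod_{j\ge 0}(s_j+b_j)^{n_j},
\]
a monic polynomial of degree $n$. The $s_j$ are subspace polynomials in the sense of Ore
\cite{Or1933}. These polynomials, and products of them indexed by binary digits, are
familiar from additive Fourier transforms over finite fields \cite{Ca1989,LCH2014}.

We write $\ub^{(j)}=(b_j,b_{j+1},\dots)$ for the shifted sequence, and $s_i^{(j)}$,
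$D_n^{(j)}$ for the polynomials attached to it. Thus $s_i^{(j)}(s_j)=s_{i+j}$.

\begin{definition}
\label{results:def:M}
The set $\cM(\ub)$ of \emph{multipliers} of $\ub$ consists of the polynomials
\begin{equation}
\label{results:eq:M}
 (s_j+a)^{\varepsilon}\cdot D_n^{(j)}(s_j+a)
\end{equation}
where $j,n\ge 0$ are integers, $\varepsilon\in\{0,1\}$ and $a\in F$.
\end{definition}

In particular, $\cM(\ub)$ contains each $s_j$, each $D_n$ and each translate $D_n(t+a)$
with $a\in F$.

\subsection{The series}
\label{results:ssec:Theta}
We say that $(\ub,\up,\uu)$ is an \emph{admissible triple} over $F$ if $\ub$ is as above
and if $\up=(p_j)_{j\ge 0}$ and $\uu=(u_j)_{j\ge 0}$ are sequences in $F[t]$ with the
following properties for each $j\ge 0$.
\begin{itemize}
\item[(T1)] The polynomial $p_j$ is monic of degree $3$, and $p_j(\pi_j)$ is irreducible
 over $F$.
\smallskip
\item[(T2)] The polynomial $u_j$ is non-zero, of degree at most $2$.
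\end{itemize}
Condition (T1) implies that $p_j$ itself is irreducible. We will see in Lemma
\ref{ext:lemma:inert} that it can be met for any $\ub$. To an admissible triple, we attach
the series
\begin{equation}
\label{results:eq:Theta}
 \Theta_{\ub,\up,\uu}
 =\sum_{j=0}^\infty\frac{s_j\,u_j(s_{j+1})}{p_0(s_1)p_1(s_2)\cdots p_j(s_{j+1})}
 \in F((1/t)).
\end{equation}
Its term of index $j$ has degree between $6-11\cdot 2^j$ and $6-7\cdot 2^j$, and so the sum
converges. These ranges of degrees are pairwise disjoint and each term is linear in $u_j$.
Therefore, for fixed $\ub$ and $\up$, distinct sequences $\uu$ give distinct series.

\subsection{Main results}
Our first result contains the estimate from which the others are derived.

\begin{thmA}
Let $(\ub,\up,\uu)$ be an admissible triple over $F$, and let $K$ be a field containing $F$.
Then
\[
 c_K\big(D\,\Theta_{\ub,\up,\uu}\big)\ge 2^{-6}
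 \quad\text{for each $D\in\cM(\ub)$.}
\]
In particular, for each $n\ge 0$, the partial quotients of $D_n\Theta_{\ub,\up,\uu}$ other
than its polynomial part have degree at most $6$.
\end{thmA}

The simplest admissible triple over $\bF_2$ yields the example of the introduction.

\begin{thmB}
Let $K$ be a field of characteristic two, let $s_0=t$ and $s_{j+1}=s_j^2+s_j$ for $j\ge 0$,
and let $\Theta$ be the series \eqref{intro:eq:Theta}.
\begin{itemize}
\item[{\rm (i)}] For $\cD=(1,s_0,s_1,\dots)$ and each non-zero $N\in K[t]$, we have
\[
 |N|\,|N|_\cD\,\norm{N\Theta}\ge 2^{-6}.
\]
\item[{\rm (ii)}] Let $J_1,J_2,\dots$ be pairwise disjoint infinite sets of non-negative
integers. For each $i\ge 1$, let $\cD_i$ be the sequence of partial products of the
polynomials $s_j+1$ with $j\in J_i$, starting from the empty product. Then, for each
non-zero $N\in K[t]$, we have
\[
 |N|\,\norm{N\Theta}\prod_{i\ge 1}|N|_{\cD_i}\ge 2^{-6}.
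\]
\end{itemize}
\end{thmB}

Since $\norm{\Theta}=2^{-5}$, these bounds are within a factor $2$ of the best possible ones
for this series. The next result allows a slower growth of $\cD$ over larger fields.

\begin{thmC}
There is a divisibility sequence $\cD=(E_k)_{k\ge 0}$ in $F[t]$ with
\begin{equation}
\label{results:thmC:eq}
 \deg E_{k+1}-\deg E_k\le\max\Big\{1,\ \frac{2}{q}\deg E_k\Big\}
 \qquad (k\ge 0)
\end{equation}
for which continuum many series $\Theta\in F((1/t))$ satisfy
$|N|\,|N|_\cD\,\norm{N\Theta}\ge 2^{-6}$ for each non-zero $N\in F[t]$.
\end{thmC}

\subsection{Outline of the paper}
The series \eqref{results:eq:Theta} is related to the series of the shifted triple by an
equation involving the substitution $t\mapsto\pi_0$. To use it, we view $F[t]$ as a free
module of rank two over $F[\pi_0]$, as explained in section \ref{sec:ext}. An approximation
to the first series then splits into two approximations to the second. If these are linearly
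independent, their determinant gives the required lower bound. If not, they come from a
single approximation of smaller degree, and we argue by induction. This is done in section
\ref{sec:descent}.

The pattern of this descent is due to Lai and Sprang \cite[\S3]{LS2026}, who use the
substitution $t\mapsto t^2$. Condition (T1) takes the place of their choice of non-squares.
The freedom to change the numerators at each step was observed in \cite[\S3]{BPZ2026}.
Here the substitution is $t\mapsto t^2+b_0t$, which is separable in characteristic two but
does not preserve the powers of $t$. What replaces them is the set $\cM(\ub)$. In section
\ref{sec:mult}, we show that each of its elements is a polynomial in $\pi_0$, up to at most one
linear factor. That factor costs one degree in the determinant estimate, and this degree is
recovered because the involution $t\mapsto t+b_0$ preserves leading coefficients. Theorems B
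and C are deduced in section \ref{sec:proofBC}.

\section{Extension of scalars}
\label{sec:ext}

We first dispose of the field $K$ by a standard remark (cf.\ \cite[Lemma 2.2]{LS2026}).

\begin{lemma}
\label{ext:lemma:constants}
If $K$ contains $F$, then $c_K(\Phi)=c_F(\Phi)$ for each $\Phi\in F((1/t))$.
\end{lemma}

\begin{proof}
Clearly $c_K(\Phi)\le c_F(\Phi)$. A non-zero $N\in K[t]$ can be written as
$\omega_1N_1+\cdots+\omega_rN_r$ with $\omega_1,\dots,\omega_r\in K$ linearly independent over
$F$ and with non-zero $N_1,\dots,N_r\in F[t]$. Comparing coefficients, we find
$|N|=\max_i|N_i|$ and $\norm{N\Phi}=\max_i\norm{N_i\Phi}$. So
$|N|\,\norm{N\Phi}\ge|N_1|\,\norm{N_1\Phi}\ge c_F(\Phi)$.
\end{proof}

For the rest of this section, we fix a non-zero $b\in F$ and put $\pi=t^2+bt$. We denote by
$\Phi\mapsto\Phi^\sigma=\Phi(t+b)$ the involution of $F((1/t))$ attached to $b$. It fixes each
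series of the form $\Psi(\pi)$. As $\Phi$ and $\Phi^\sigma$ have the same leading term, we have
\begin{equation}
\label{ext:eq:gain}
 |\Phi+\Phi^\sigma|\le|\Phi|/2
 \qquad\text{for each $\Phi\in F((1/t))$.}
\end{equation}

Each $Q\in F[t]$ has a unique expression
\[
 Q=Q_0(\pi)+t\,Q_1(\pi)
\]
with $Q_0,Q_1\in F[t]$. We call $Q_0$ and $Q_1$ the \emph{components} of $Q$. When $Q\neq 0$,
their monic greatest common divisor is the \emph{content} of $Q$. By uniqueness, for any
non-zero $E\in F[t]$,
\begin{equation}
\label{ext:eq:content}
 E(\pi) \text{ divides } Q
 \quad\Longleftrightarrow\quad
 E \text{ divides both components of } Q.
\end{equation}

\begin{lemma}
\label{ext:lemma:dep}
Let $Q,S\in F[t]$ with $Q\neq 0$, and let $A$ be the content of $Q$. Suppose that
$QS^\sigma+Q^\sigma S=0$. Then there are $B,U\in F[t]$, with $U$ of content $1$, such that
\[
 Q=A(\pi)\,U \et S=B(\pi)\,U.
\]
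\end{lemma}

\begin{proof}
In terms of components, we have
\begin{equation}
\label{ext:eq:det}
 QS^\sigma+Q^\sigma S=b\,\big(Q_0(\pi)S_1(\pi)+Q_1(\pi)S_0(\pi)\big).
\end{equation}
So the hypothesis means that $Q_0S_1=Q_1S_0$. Write $(Q_0,Q_1)=(AU_0,AU_1)$ with $U_0$ and
$U_1$ coprime. Then $(S_0,S_1)=(BU_0,BU_1)$ for some $B\in F[t]$, and we take
$U=U_0(\pi)+t\,U_1(\pi)$.
\end{proof}

The last lemma of this section shows that admissible triples exist for any $\ub$.

\begin{lemma}
\label{ext:lemma:inert}
There is a monic polynomial $p\in F[t]$ of degree $3$ such that $p(\pi)$ is irreducible over
$F$. If $F=\bF_2$, we may take $p=t^3+t^2+1$.
\end{lemma}

\begin{proof}
Let $L$ be the cubic extension of $F$. The map $x\mapsto\pi(x)$ is an additive endomorphism
of $L$ with kernel $\{0,b\}$, so $q^3/2$ elements of $L$ lie outside its image. As $q^3/2>q$,
one of them, say $\theta$, is not in $F$. Let $p$ be its minimal polynomial over $F$, and let
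$\alpha$ be a solution of $\pi(\alpha)=\theta$ in an algebraic closure of $L$. Then $F(\alpha)$
is a quadratic extension of $F(\theta)=L$. So $\alpha$ has degree $6$ over $F$, and $p(\pi)$ is
its minimal polynomial.

If $F=\bF_2$, then $b=1$ and each element of $\pi(L)$ has trace $0$. So we may take for $\theta$
a root of the irreducible polynomial $t^3+t^2+1$, which has trace $1$.
\end{proof}

\section{Properties of the multipliers}
\label{sec:mult}

Fix $\ub$ as in section \ref{results:ssec:towers}. Since $s_{j+1}=s_j^{(1)}(\pi_0)$ for each
$j\ge 0$, we have
\begin{equation}
\label{mult:eq:rec}
 D_{2n}=D_n^{(1)}(\pi_0)
 \et
 D_{2n+1}=(t+b_0)\,D_n^{(1)}(\pi_0)
 \qquad (n\ge 0).
\end{equation}
We also note that, for each $a\in F$,
\begin{equation}
\label{mult:eq:split}
 \pi_0(t+a)=\pi_0+\pi_0(a)=(t+a)(t+a+b_0).
\end{equation}
These formulas relate the multipliers of $\ub$ to those of $\ub^{(1)}$.

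\begin{lemma}
\label{mult:lemma:rec}
Each $D\in\cM(\ub)$ satisfies one of the following conditions:
\begin{itemize}
\item[{\rm (1)}] $D=E(\pi_0)$ for some $E\in\cM(\ub^{(1)})$;
\smallskip
\item[{\rm (2)}] $D=(t+e)\,E(\pi_0)$ for some $e\in F$ and some polynomial $E$ such that both
 $E$ and $(t+\pi_0(e))\,E$ belong to $\cM(\ub^{(1)})$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D$ in the form \eqref{results:eq:M}. If $j\ge 1$, then $s_j=s_{j-1}^{(1)}(\pi_0)$ and so
(1) holds. Suppose that $j=0$. Write $n=2m+\delta$ with $\delta\in\{0,1\}$, and put
\[
 a'=\pi_0(a) \et G=D_m^{(1)}(t+a').
\]
Both $G$ and $(t+a')\,G$ belong to $\cM(\ub^{(1)})$. By \eqref{mult:eq:rec} and
\eqref{mult:eq:split}, we have
\[
 D=(t+a)^\varepsilon\,(t+a+b_0)^\delta\,G(\pi_0).
\]
If $\varepsilon=\delta$, then (1) holds with $E=(t+a')^\delta\,G$. Otherwise, (2) holds with
$E=G$ and with $e=a$ or $e=a+b_0$, as $\pi_0(e)=a'$ in both cases.
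\end{proof}

\begin{lemma}
\label{mult:lemma:cubic}
No element of $\cM(\ub)$ has an irreducible factor of degree $3$ in $F[t]$.
\end{lemma}

\begin{proof}
By additivity, we have $s_i^{(j)}(s_j+a)=s_{i+j}+s_i^{(j)}(a)$. So each element of $\cM(\ub)$ is
a product of polynomials $s_k+e$ with $k\ge 0$ and $e\in F$. If $\alpha$ is a root of $s_k+e$,
then
\[
 F(\alpha)=F(s_0(\alpha))\supseteq F(s_1(\alpha))\supseteq\cdots\supseteq F(s_k(\alpha))=F
\]
is a chain of extensions of degree at most $2$. Thus the degree of $\alpha$ over $F$ is a power
of $2$.
\end{proof}

\section{The descent}
\label{sec:descent}

In this section we prove Theorem A. Let $(\ub,\up,\uu)$ be an admissible triple over $F$.
Removing the first term from each of the three sequences gives another admissible triple. We
denote by $\Theta$ and $\Theta'$ the series attached to these two triples, and we abbreviate
\[
 \pi=\pi_0,\qquad p=p_0,\qquad u=u_0.
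\]
We use the notation of section \ref{sec:ext} with $b=b_0$. Separating the first term in
\eqref{results:eq:Theta}, we obtain
\begin{equation}
\label{descent:eq:functional}
 p(\pi)\,\Theta=\Theta'(\pi)+t\,u(\pi).
\end{equation}
One step of the descent reads as follows.

\begin{proposition}
\label{descent:prop}
Let $D\in\cM(\ub)$, let $Q\in F[t]$ be a non-zero multiple of $D$, and let $P\in F[t]$. Then at
least one of the following assertions holds.
\begin{itemize}
\item[{\rm (i)}] We have $|Q/D|\,|Q\Theta+P|\ge 2^{-6}$.
\smallskip
\item[{\rm (ii)}] There are $D'\in\cM(\ub^{(1)})$, a non-zero multiple $Q'\in F[t]$ of $D'$ with
 $\deg Q'<\deg Q$, and $P'\in F[t]$ such that
 \[
  |Q/D|\,|Q\Theta+P|\ge 2^6\,\big(|Q'/D'|\,|Q'\Theta'+P'|\big)^2.
 \]
\end{itemize}
\end{proposition}

\begin{proof}
Let $E$ be the polynomial attached to $D$ by Lemma \ref{mult:lemma:rec}. In both cases of that
lemma, $E(\pi)$ divides $Q$ and $|D|\le 2|E|^2$. Put
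\[
 R=Q\Theta+P,\qquad
 S=p(\pi)P+t\,u(\pi)Q,\qquad
 \Delta=QS^\sigma+Q^\sigma S.
\]
Then $S$ and $\Delta$ are polynomials, and \eqref{descent:eq:functional} gives
\begin{equation}
\label{descent:prop:eq1}
 p(\pi)\,R=Q\,\Theta'(\pi)+S.
\end{equation}
Since $p(\pi)$ and $\Theta'(\pi)$ are fixed by $\sigma$, the terms involving $\Theta'(\pi)$ cancel
when we substitute this into the definition of $\Delta$, and we find
\begin{equation}
\label{descent:prop:eq2}
 \Delta=p(\pi)\,\big(QR^\sigma+Q^\sigma R\big).
\end{equation}

\medskip
$\mathbf{1}^\circ$ Suppose that $\Delta\neq 0$. As $E(\pi)$ divides both $Q$ and $Q^\sigma$, it
divides $\Delta$, and so $|E|^2\le|\Delta|$. On the other hand, \eqref{ext:eq:gain} applied to
$\Phi=QR^\sigma$, together with \eqref{descent:prop:eq2}, gives $|\Delta|\le 2^5\,|Q|\,|R|$. Thus
\[
 |D|\le 2|E|^2\le 2^6\,|Q|\,|R|,
\]
which is (i).

\medskip
$\mathbf{2}^\circ$ Suppose now that $\Delta=0$. By Lemma \ref{ext:lemma:dep}, we may write
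$Q=A(\pi)U$ and $S=B(\pi)U$, where $A$ is the content of $Q$ and $U$ has content $1$. The
definition of $S$ becomes
\[
 p(\pi)\,P=U\cdot\big(B(\pi)+t\,u(\pi)A(\pi)\big).
\]
By (T1), the polynomial $p(\pi)$ is irreducible, and by \eqref{ext:eq:content} it does not divide
$U$. So it divides the second factor on the right, whose components are $B$ and $uA$. By
\eqref{ext:eq:content} again, $p$ divides $B$ and $uA$. As $p$ is irreducible and, by (T2), does not
divide $u$, we conclude that
\[
 A=p\,Q' \et B=p\,P'
\]
with $Q',P'\in F[t]$ and $Q'\neq 0$. Put $R'=Q'\Theta'+P'$. Then $Q=p(\pi)Q'(\pi)U$, while
\eqref{descent:prop:eq1} gives $R=R'(\pi)U$. Consequently,
\begin{equation}
\label{descent:prop:eq3}
 |Q|=2^6\,|U|\,|Q'|^2 \et |R|=|U|\,|R'|^2.
\end{equation}
In particular, we have $\deg Q'<\deg Q$.

We claim that $A$ has a divisor $D'\in\cM(\ub^{(1)})$ with
\begin{equation}
\label{descent:prop:eq4}
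 |D|\le|U|\,|D'|^2.
\end{equation}
By \eqref{ext:eq:content}, the polynomial $E$ divides $A$. We may thus take $D'=E$ in case (1) of
Lemma \ref{mult:lemma:rec}, and also in case (2) if $\deg U\ge 1$. There remains the case where
$D=(t+e)E(\pi)$ and $U$ is constant. Then $t+e$ divides $A(\pi)/E(\pi)$, which means that $A/E$
vanishes at $\pi(e)$. So $D'=(t+\pi(e))\,E$ divides $A$. It belongs to $\cM(\ub^{(1)})$ and
satisfies $|D'|^2=2|D|$. This proves the claim.

By Lemma \ref{mult:lemma:cubic} applied to $\ub^{(1)}$, the polynomial $D'$ is prime to $p$. Hence
it divides $Q'$. Finally, \eqref{descent:prop:eq3} and \eqref{descent:prop:eq4} yield
\[
 \frac{|Q|\,|R|}{|D|}
 \ge 2^6\,|U|\,\frac{|Q'|^2\,|R'|^2}{|D'|^2}
 \ge 2^6\,\big(|Q'/D'|\,|R'|\big)^2,
\]
and so (ii) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem A}]
By Lemma \ref{ext:lemma:constants}, we may assume that $K=F$. We must then show that
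\[
 |Q/D|\,\big|Q\,\Theta_{\ub,\up,\uu}+P\big|\ge 2^{-6}
\]
for each admissible triple $(\ub,\up,\uu)$ over $F$, each $D\in\cM(\ub)$, each non-zero multiple $Q$
of $D$, and each $P\in F[t]$. Suppose that this fails, and choose a counterexample with $\deg Q$
minimal, the minimum being taken over all admissible triples. Then assertion (ii) of Proposition
\ref{descent:prop} holds for it. Since the shifted triple is admissible and $\deg Q'<\deg Q$, we have
$|Q'/D'|\,|Q'\Theta'+P'|\ge 2^{-6}$. Therefore
\[
 |Q/D|\,|Q\Theta+P|\ge 2^6\cdot 2^{-12}=2^{-6},
\]
a contradiction.
\end{proof}

\section{Proofs of Theorems B and C}
\label{sec:proofBC}

Both theorems follow from Theorem A by selecting suitable multipliers.

\begin{proof}[\textbf{Proof of Theorem B}]
Take $F=\bF_2$ and, for each $j\ge 0$, set $b_j=1$, $p_j=t^3+t^2+1$ and $u_j=1$. This triple is
admissible by Lemma \ref{ext:lemma:inert}, and its series is \eqref{intro:eq:Theta}. Since $\cM(\ub)$
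contains $1$ and each $s_j$, part (i) follows from Theorem A and \eqref{results:eq:equiv}.

For $j<k$, the polynomial $s_j+1$ divides $s_k$, and so it is prime to $s_k+1$. Let $N\in K[t]$ be
non-zero and, for each $i\ge 1$, let $C_i$ be the last term of $\cD_i$ which divides $N$. As the sets
$J_i$ are disjoint, the polynomials $C_i$ are pairwise coprime. So all but finitely many of them are
equal to $1$, and their product divides $N$. This product is made of distinct factors $s_j+1$, and
thus it is $D_n$ for some $n\ge 0$. Writing $N=MD_n$, we obtain
\[
 |N|\,\norm{N\Theta}\prod_{i\ge 1}|N|_{\cD_i}
 =|M|\,\norm{MD_n\Theta}\ge c_K(D_n\Theta)\ge 2^{-6}.
 \qedhere
\]
\end{proof}

For Theorem C, we adapt the tower to the field. Write $q=2^h$. We construct recursively bases
$(\beta_{j,0},\dots,\beta_{j,h-1})$ of $F$ over $\bF_2$, starting from an arbitrary one for $j=0$.
Given the basis of index $j$, we set $b_j=\beta_{j,0}$. Then $\pi_j$ induces an $\bF_2$-linear
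endomorphism of $F$ with kernel $\{0,b_j\}$, and so the elements
\[
 \beta_{j+1,i}=\pi_j(\beta_{j,i+1}) \qquad (0\le i\le h-2)
\]
are linearly independent over $\bF_2$. We complete them to a basis by any suitable choice of
$\beta_{j+1,h-1}$. This defines $\ub$. For an integer $n$ with $0\le n<q$ and binary digits
$n_0,\dots,n_{h-1}$, we put $a_{j,n}=\sum_i n_i\beta_{j,i}$. For $0\le n<q/2$, we then have
\begin{equation}
\label{proofBC:eq:a}
 a_{j,2n+1}=a_{j,2n}+b_j
 \et
 \pi_j(a_{j,2n})=\pi_j(a_{j,2n+1})=a_{j+1,n}.
\end{equation}
Finally, we form the polynomials
\[
 G_{j,n}=\prod_{0\le i<n}(t+a_{j,i}) \qquad (j\ge 0,\ 0\le n\le q).
\]

\begin{lemma}
\label{proofBC:lemma}
For each $j\ge 0$, we have
\[
 G_{j,2n}=G_{j+1,n}(\pi_j) \quad (0\le n\le q/2)
 \et
 G_{j,n}=D_n^{(j)}(t+a_{j,n}) \quad (0\le n<q).
\]
In particular, $G_{j,n}(s_j)$ belongs to $\cM(\ub)$ for $0\le n<q$.
\end{lemma}

\begin{proof}
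By \eqref{proofBC:eq:a}, we have $(t+a_{j,2i})(t+a_{j,2i+1})=\pi_j+a_{j+1,i}$ for $0\le i<q/2$. This
gives the first formula. We prove the second by induction on $n$, for all $j$ at once. It is clear for
$n=0$. For $1\le n<q$, write $n=2m+\delta$ with $\delta\in\{0,1\}$, so that $m<n$. Using in turn the
first formula, the induction hypothesis and \eqref{proofBC:eq:a}, we find
\begin{align*}
 G_{j,n}
 &=(t+a_{j,2m})^\delta\,G_{j+1,m}(\pi_j)
  =(t+a_{j,2m})^\delta\,D_m^{(j+1)}(\pi_j+a_{j+1,m})\\
 &=(t+a_{j,n}+b_j)^\delta\,D_m^{(j+1)}\big(\pi_j(t+a_{j,n})\big).
\end{align*}
By \eqref{mult:eq:rec} applied to $\ub^{(j)}$, the last expression is $D_n^{(j)}(t+a_{j,n})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem C}]
Let $\cD=(E_k)_{k\ge 0}$ be the sequence which lists first $G_{0,n}$ for $0\le n<q/2$ and then, for
$j=0,1,2,\dots$ in turn, the polynomials
\[
 G_{j,n}(s_j) \qquad (q/2\le n<q)
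\]
by increasing $n$. By Lemma \ref{proofBC:lemma}, all of them belong to $\cM(\ub)$, and we have
\[
 G_{j,q}(s_j)=G_{j+1,q/2}(s_{j+1}) \qquad (j\ge 0).
\]
Thus each term $E_k=G_{j,n}(s_j)$ is followed by $E_{k+1}=G_{j,n+1}(s_j)=(s_j+a_{j,n})\,E_k$. So $\cD$
is a divisibility sequence, with $\deg E_k=2^jn$ and $\deg E_{k+1}-\deg E_k=2^j$. As $j=0$ or
$n\ge q/2$, this proves \eqref{results:thmC:eq}.

By Lemma \ref{ext:lemma:inert}, there is a sequence $\up$ satisfying (T1) for this $\ub$. The sequences
$\uu$ satisfying (T2) form a continuum and, as noted in section \ref{results:ssec:Theta}, they give
distinct series $\Theta_{\ub,\up,\uu}$. Each of these series has the required property, by Theorem A
and \eqref{results:eq:equiv}.
\end{proof}

To conclude, we explain why the method stops short of the $t$-adic conjecture. If we set $b_j=0$ for
each $j$, then $s_j=t^{2^j}$ and $D_n=t^n$. So the multipliers of Theorem A are a separable deformation
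of the powers of $t$. The determinant of components on the right of \eqref{ext:eq:det} still makes sense
in this limit. However, for any $p\in F[t]$, the polynomial $p(t^2)$ is a square, and so condition (T1)
cannot hold. That condition is what produces the factor $2^6$ in Proposition \ref{descent:prop} (ii),
and the induction needs all of it.

\begin{thebibliography}{99}

\bibitem{AB}
F.~Adiceam and D.~Badziahin,
On the $P(t)$-adic Littlewood conjecture in characteristics $\ell\equiv 3\pmod 4$,
preprint, 2025.

\bibitem{ANL2021}
F.~Adiceam, E.~Nesharim and F.~Lunnon,
On the $t$-adic Littlewood conjecture,
\textit{Duke Math.\ J.} \textbf{170} (2021), 2371--2419.

\bibitem{BBEK2015}
D.~Badziahin, Y.~Bugeaud, M.~Einsiedler and D.~Kleinbock,
On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture,
\textit{Compos.\ Math.} \textbf{151} (2015), 1647--1662.

\bibitem{BPZ2026}
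D.~Badziahin, V.~Pavlenkov and E.~Zorin,
Positive logarithmic Hausdorff measures of exceptional sets for the $p$-adic and $t$-adic
Littlewood conjectures, preprint, 2026, arXiv:2608.22078.

\bibitem{BM2008}
Y.~Bugeaud and B.~de Mathan,
On a mixed Littlewood conjecture in fields of formal series,
in: \textit{Diophantine analysis and related fields (DARF 2007/2008)},
AIP Conf.\ Proc.\ \textbf{976}, 2008, 19--30.

\bibitem{Ca1989}
D.~G.~Cantor,
On arithmetical algorithms over finite fields,
\textit{J.\ Combin.\ Theory Ser.\ A} \textbf{50} (1989), 285--300.

\bibitem{EK2007}
M.~Einsiedler and D.~Kleinbock,
Measure rigidity and $p$-adic Littlewood-type problems,
\textit{Compos.\ Math.} \textbf{143} (2007), 689--702.

\bibitem{GR}
S.~Garrett and S.~Robertson,
Counterexamples to the $p(t)$-adic Littlewood conjecture over small finite fields,
preprint, 2024.

\bibitem{Ho2026}
R.~Hofer,
Hankel matrix decompositions and digital sequences over function fields,
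preprint, 2026, arXiv:2610.12691.

\bibitem{LS2026}
L.~Lai and J.~Sprang,
On the $P(t)$-adic Littlewood conjecture in odd characteristics,
preprint, 2026, arXiv:2606.00633.

\bibitem{LCH2014}
S.-J.~Lin, W.-H.~Chung and Y.~S.~Han,
Novel polynomial basis and its application to Reed--Solomon erasure codes,
in: \textit{55th IEEE Symposium on Foundations of Computer Science}, 2014, 316--325.

\bibitem{MT2004}
B.~de Mathan and O.~Teuli\'e,
Probl\`emes diophantiens simultan\'es,
\textit{Monatsh.\ Math.} \textbf{143} (2004), 229--245.

\bibitem{Or1933}
O.~Ore,
On a special class of polynomials,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{35} (1933), 559--584.

\end{thebibliography}

\end{document}
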